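\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathsf{Sym}_d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ro}{\mathrm{RO}}
\newcommand{\G}{\mathrm G}
\newcommand{\CA}{\mathcal A}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CK}{\mathcal K}
\newcommand{\CW}{\mathcal W}
\newcommand{\CF}{\mathcal F}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
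\newcommand{\DD}{\mathsf D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lp}{\lessapprox}

\title{Universality of Lipschitz First-Order Methods for Rank-One Quadratic Sensing at Near-Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate message passing (AMP) for quadratic neural networks is usually analyzed after replacing the sensing matrices
\[
Z_i=\frac{x_ix_i^\top-I_d}{\sqrt d},\qquad x_i\sim\mathcal N(0,I_d),\qquad i\le n=O(d^2),
\]
by GOE matrices. Nguyen, Lu, and Sen justified this replacement, with error $O(d^{-1/2})$, for linear observations, bounded $C^4$ spectral denoisers, a fixed number of iterations, and three observables. We relax all four restrictions.

For linear observations, we allow arbitrary Lipschitz denoisers, spectral or not, and compare the whole matrix trajectory over $T$ iterations. The error is $e^{O(T)}(\log d)^{O(1)}d^{-1/2}$. For nonlinear Lipschitz channels, the same bound holds if a low-dimensional part of the sensing matrices is kept. This proves the conditional Gaussian equivalence conjectured by Nguyen, Lu, and Sen. In the linear model with a bounded signal spectrum and smooth spectral denoisers, we improve their rate to $(\log d)^{O(1)}d^{-1}$. Both exponents are optimal. We also transfer Gaussian asymptotics to the GAMP-RIE algorithm of Maillard et al. The proof combines Stein-kernel interpolation with Gaussian conditioning on both the algorithm and its backpropagation.
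\end{abstract}

\tableofcontents

\section{Introduction}

For a Gaussian design, the iterates of approximate message passing (AMP) \cite{DMM} are tracked by a deterministic recursion called state evolution \cite{BM,BMN}. We study when this description, and more generally the law of the trajectory, survives for the design
\begin{equation}\label{eq:Z}
Z_i=\frac{x_ix_i^\top-I_d}{\sqrt d},\qquad \CA(S)=\big(\Tr(Z_iS)\big)_{i\le n},
\end{equation}
where $x_1,\dots,x_n$ are independent $\mathcal N(0,I_d)$ vectors and $n=O(d^2)$. Learning a two-layer network with quadratic activation and width proportional to $d$ reduces to estimating a symmetric matrix $S^\star$ from a noisy version of $\CA(S^\star)$ \cite{MTMKZ}. Maillard et al.\ \cite{MTMKZ} designed an algorithm for this task, GAMP-RIE. They analyzed it on the assumption that each $Z_i$ can be replaced by a GOE matrix $\widetilde Z_i$ with the same covariance.

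Nguyen, Lu, and Sen \cite{NLS} gave the first proof of such a replacement. They take $y=\CA(S^\star)+\sqrt\Delta\,\epsilon$ with $\epsilon\sim\mathcal N(0,I_n)$, and the recursion
\begin{equation}\label{eq:amp}
r^t=\frac{y-\CA(\widehat S^t)+b_tr^{t-1}}{\gamma_t},\qquad
\widehat S^{t+1}=\sigma_t\big(\widehat S^t+c_t\CA^*(r^t)\big),\qquad r^{-1}=0.
\end{equation}
Here $|b_t|,d|c_t|,\gamma_t,\gamma_t^{-1}$ are bounded, and $\sigma_t$ acts on eigenvalues. Their Theorem~2.3 assumes a fixed horizon, $\sigma_t\in C_b^4$, and bounds on $d^{-1}\Tr((S^\star)^2)$ and $\|\widehat S^0\|_\op$. It states that each of
\begin{equation}\label{eq:three}
\frac1d\Tr(\widehat S^tS^\star),\qquad \frac1d\Tr(\widehat S^t\widehat S^s),\qquad \frac1d\Tr\mu(\widehat S^t)
\end{equation}
changes by $O(d^{-1/2})$ in $L^m$ under the replacement, where $\mu\in C^3$. They leave open unbounded and data-dependent denoisers, growing horizons, and the comparison of full trajectories \cite[Section~10]{NLS}. Their experiments indicate the faster rate $d^{-1}$ for bounded spectra, and they conjecture a conditional Gaussian equivalence for nonlinear channels \cite[Sections~3.3--3.4]{NLS}.

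We prove the following.
\begin{enumerate}[label=(\roman*)]
\item In the linear model, universality holds for all Lipschitz denoisers and for the whole matrix trajectory. The rate is $d^{-1/2+o(1)}$ for $o(\log d)$ iterations (Theorem~\ref{thm:linear}).
\item For \eqref{eq:amp} with bounded $\|S^\star\|_\op$ and $\sigma_t,\mu\in C^4$, the rate for \eqref{eq:three} is $d^{-1}$ up to logarithms (Theorem~\ref{thm:fast}). Neither exponent can be improved (Proposition~\ref{prop:sharp}).
\item For nonlinear Lipschitz channels, $Z_i$ can be made Gaussian outside a deterministic space of dimension at most $2T+2$, where $T$ is the horizon. With spectral denoisers, it suffices to keep the spike directions (Theorem~\ref{thm:nonlinear} and Corollary~\ref{cor:spectral}).
\item GAMP-RIE behaves alike in the two ensembles whenever its Gaussian run is nondegenerate (Corollary~\ref{cor:rie}).
\end{enumerate}

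The Lindeberg proof in \cite{NLS} expands the denoiser to fourth order. We interpolate continuously between the ensembles, and our basic estimate uses one derivative. The gradient of an observable with respect to the design has rank $O(T)$ and is computed from $O(T)$ adaptive matrix--vector products. Conditioning on these products averages out most of the Gaussian component of the design. What remains is small if the iterates have bounded operator norm. Large eigenvalues can come only from the means of the iterates, and we treat these directions by a transportation coupling.

\subsection{Related Work}

\paragraph{Quadratic sensing.}
The closest work is \cite{NLS}, and we know of no other universality theorem for AMP under \eqref{eq:Z}. Our first lower bound makes rigorous the skewness mechanism described in its Appendix~C. Universality of the Bayes-optimal error was proved in \cite{XMZK}. Wen et al.\ \cite{WHLFM} showed, for empirical risk minimization with random features, that a failure of Gaussian equivalence can be repaired by keeping a low-dimensional non-Gaussian component. Theorem~\ref{thm:nonlinear} is a dynamical version of that idea.

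\paragraph{Universality of AMP.}
Designs with independent entries are treated in \cite{BLM,CL,Han}; Chen and Lam \cite{CL} use Gaussian interpolation. For nonseparable maps and independent entries, Lovig, Wang, and Fan \cite{LWF} prove universality under a bounded-composition condition. They also show that a localized iterate can make the entries of the residual non-universal. This is why Theorem~\ref{thm:linear} is restricted to invariant observables. For Gaussian designs, state evolution with nonseparable Lipschitz maps is due to \cite{BMN}, and Reeves \cite{Reeves} gives finite-sample couplings over growing horizons.

\paragraph{Stein kernels, conditioning, and leave-one-out methods.}
Interpolation with Stein kernels is developed in \cite{NP,LNP}. Mikulincer \cite{Mik} used Stein kernels to prove central limit theorems for Wishart matrices and tensors, where there is no adaptivity. Conditioning on adaptive linear observations goes back to Bolthausen \cite{Bolt} and Bayati and Montanari \cite{BM}. Our leave-one-out bounds are simple variants of those in \cite{BHX,NLS}.

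\subsection{Organization}
Section~\ref{sec:model} states the results. Section~\ref{sec:roadmap} derives Theorems~\ref{thm:linear} and~\ref{thm:nonlinear} from three propositions, which are proved in Sections~\ref{sec:conc}--\ref{sec:dec}. Section~\ref{sec:fast} proves Theorem~\ref{thm:fast}, and Section~\ref{sec:disc} lists what remains open. The appendices treat GAMP-RIE and the lower bounds.

\section{Model and Main Results}\label{sec:model}

\paragraph{Notation.}
The space $\Sym$ of symmetric matrices carries the inner product $\ip MN=\Tr(MN)$. An unadorned $\|\cdot\|$ is the Euclidean or Frobenius norm. We use the normalized norms
\[
\|S\|_\circ=d^{-1/2}\|S\|\quad(S\in\Sym),\qquad \|g\|_\circ=d^{-1}\|g\|\quad(g\in\R^n),
\]
and extend them to arrays of matrices and vectors by summing squares. Unless stated otherwise, $C$ and $c$ depend only on the constant $C_0$ below and on the order of the moment considered.

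\subsection{Sensing Ensembles}
The matrices $\widetilde Z_i$ are independent GOE matrices with entry variances $(1+\mathbf 1_{j=k})/d$. They are independent of $(x_i)$, and the noise $\epsilon\sim\mathcal N(0,I_n)$ is independent of both. For a subspace $V\subset\Sym$, let $\pp$ be the orthogonal projection onto $V$, let $\qq=\mathrm{id}-\pp$, and put
\[
Z_i^V=\pp Z_i+\qq\widetilde Z_i.
\]
The subscripts $\ro$, $\G$, and $V$ refer to the ensembles $(Z_i)$, $(\widetilde Z_i)$, and $(Z_i^V)$. The choice $V=\{0\}$ gives the Gaussian ensemble.

\subsection{The Recursion and Its Observables}
We consider first-order methods in the spirit of \cite{CMW}, without separability. With $\CA$ the sensing operator of the chosen ensemble, set
\begin{equation}\label{eq:fom}
S^t=\eta_t(\text{past}),\qquad \omega^t=\CA(S^t),\qquad g^t=\phi_t(\text{past}),\qquad H^t=\tfrac1d\CA^*(g^t),\qquad 0\le t\le T.
\end{equation}
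The trajectory is $\CX=(\epsilon,S^0,\omega^0,g^0,H^0,\dots,S^T,\omega^T,g^T,H^T)$. The word ``past'' stands for all blocks of $\CX$ before the one being defined. The signal enters as the constant map $\eta_0=S^\star$, so the observations may be functions of $\omega^0$ and $\epsilon$. A random signal or initialization that is independent of the design and noise is handled by conditioning.

An \emph{observable} is a real function of the trajectory such that
\[
|\Phi(\CX)-\Phi(\CY)|\le(1+\|\CX\|_\circ+\|\CY\|_\circ)\,\|\CX-\CY\|_\circ .
\]
The orthogonal group $O(n)$ acts on trajectories by rotating every block in $\R^n$ and fixing the matrix blocks. We call $\Phi$ \emph{invariant} if it is unchanged by this action. Every observable of the matrix blocks alone is invariant. Up to a constant factor, this includes \eqref{eq:three} for Lipschitz $\mu$, and the mean-squared error.

\subsection{Main Universality Results}

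\begin{assumption}\label{ass:lip}
We have $d\ge3$, $n\le C_0d^2$, and $1\le T\le\log d$. For some $L\ge3$, the maps $\eta_t,\phi_t$ are deterministic and $L$-Lipschitz for $\|\cdot\|_\circ$, and $\|\eta_t(0)\|_\circ\le L$. For all values of the arguments and all $i$,
\begin{equation}\label{eq:row}
|\phi_t(\text{past})_i|\le L\Big(1+|\epsilon_i|+\sum_{r\le t}|\omega_i^r|+\sum_{r<t}|g_i^r|\Big).
\end{equation}
\end{assumption}

\begin{assumption}[Linear model]\label{ass:lin}
If $O\in O(n)$ acts on the past, then $\eta_t$ is unchanged and $\phi_t$ is multiplied by $O$.
\end{assumption}

A Lipschitz scalar function induces a spectral map with the same Lipschitz constant in Frobenius norm. Hence \eqref{eq:amp} satisfies both assumptions, with $S^{t+1}=\widehat S^t$ and $g^{t+1}=r^t$. It still does if $\sigma_t$ is any Lipschitz map of $\Sym$ with $\|\sigma_t(0)\|_\circ$ bounded, and if only $\|S^\star\|_\circ$ and $\|\widehat S^0\|_\circ$ are bounded. Throughout, we write
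\[
\varrho=L^T\log d .
\]

\begin{theorem}[Linear observations]\label{thm:linear}
Under Assumptions~\ref{ass:lip} and~\ref{ass:lin}, for every $m\ge1$ there is $C=C(m,C_0)$ such that every invariant observable satisfies
\[
\|\Phi(\CX_\ro)-\Phi(\CX_\G)\|_{L^m}\le\varrho^{C}d^{-1/2}.
\]
\end{theorem}

By Kantorovich duality, the two matrix trajectories $(S^t,H^t)_{t\le T}$ can therefore be coupled at expected $\|\cdot\|_\circ$-distance at most $\varrho^Cd^{-1/2}$. For fixed $L$, the bound is $d^{-1/2+o(1)}$ when $T=o(\log d)$. It remains a negative power of $d$ when $T$ is a small multiple of $\log d$.

\begin{theorem}[Bounded spectrum]\label{thm:fast}
Consider \eqref{eq:amp} with $n\le C_0d^2$, deterministic coefficients, and a fixed horizon. Let $\sigma_t,\mu\in C^4(\R)$. Suppose that $\|S^\star\|_\op$, $\|\widehat S^0\|_\op$, $|\sigma_t(0)|$, and the derivatives of $\sigma_t$ and $\mu$ of orders one to four are bounded uniformly in $d$. Then each observable in \eqref{eq:three} satisfies
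\[
\|\Phi_\ro-\Phi_\G\|_{L^m}\le C(\log d)^Cd^{-1},
\]
where $C$ depends on $m$, $C_0$, $\Delta$, the horizon, and the assumed bounds.
\end{theorem}

\begin{proposition}[Sharpness]\label{prop:sharp}
There is an instance of \eqref{eq:amp} that satisfies all hypotheses of \cite[Theorem~2.3]{NLS} and has $\E\Phi_\ro-\E\Phi_\G=8d^{-1/2}+O(d^{-1})$. There is an instance of Theorem~\ref{thm:fast} with $\|\Phi_\ro-\Phi_\G\|_{L^2}=2/d$.
\end{proposition}

In its own setting, the bound of \cite{NLS} has no logarithmic factor, whereas Theorem~\ref{thm:linear} has one. Proposition~\ref{prop:sharp} shows that their rate cannot be improved without a further hypothesis, such as the bound on $\|S^\star\|_\op$ in Theorem~\ref{thm:fast}.

We now drop Assumption~\ref{ass:lin}. This admits, for example, observations $y_i=\psi(\omega_i^0,\epsilon_i)$ with $\psi$ Lipschitz, processed by Lipschitz output functions.

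\begin{theorem}[Nonlinear observations]\label{thm:nonlinear}
Let Assumption~\ref{ass:lip} hold, let $m\ge1$, and let $\Phi$ be any observable.
\begin{enumerate}[label=(\roman*)]
\item If $V$ is the span of the $2T+2$ matrices $\E S^t_\ro$ and $\E H^t_\ro$, then
\[
\|\Phi(\CX_\ro)-\Phi(\CX_V)\|_{L^m}\le\varrho^Cd^{-1/2}.
\]
\item Let $P$ be an orthogonal projection of $\R^d$, let $Q=I-P$, and let $V=\{PMP:M\in\Sym\}$. With $K=\max_t\|Q\,\E S^t_\ro\|_\op$,
\[
\|\Phi(\CX_\ro)-\Phi(\CX_V)\|_{L^m}\le(1+K)\varrho^Cd^{-1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:spectral}
In Theorem~\ref{thm:nonlinear}(ii), suppose that
\[
S^t=\sigma_t\Big(M_t+\sum_{r<t}(\alpha_{tr}S^r+\alpha'_{tr}H^r)\Big),
\]
where $\sigma_t$ acts on eigenvalues, $|\sigma_t(x)|\le L(1+|x|)$, and $|\alpha_{tr}|,|\alpha_{tr}'|,\|QM_t\|_\op\le L$. Then $K\le\varrho^C$, so the error is at most $\varrho^Cd^{-1/2}$.
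\end{corollary}

The signal and initialization enter the corollary as matrices $M_t$, with $\sigma_t(x)=x$. If they have bounded spectra, then $P=0$ gives full Gaussian universality for nonlinear channels. If the signal has spikes, take $P$ to project onto the corresponding eigenvectors. Only the block $PZ_iP$ then stays non-Gaussian. For Lipschitz channels and output functions, these are the two statements anticipated in \cite[Section~3.4]{NLS}.

\subsection{State Evolution and the GAMP-RIE Algorithm}
By Theorem~\ref{thm:linear}, any Gaussian state-evolution limit of an invariant observable, such as those in \cite{BMN}, is also its rank-one limit. This transfer extends to GAMP-RIE, whose denoiser is not Lipschitz and whose coefficients depend on the data.

Let $\rho_v$ be the density of the free convolution of a fixed Marchenko--Pastur law with the semicircle law of variance $v$, and let $G_v$ be its Cauchy transform. Put
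\[
f_v(x)=x-2v\operatorname{Re}G_v(x+i0),\qquad \mathsf e(v)=v-\frac{4\pi^2v^2}3\int\rho_v^3 .
\]
For $y=\CA(S^\star)+\sqrt\Delta\,\epsilon$, Algorithm~1 of \cite{MTMKZ}, started from $g^{-1}=0$ and a fixed $\tau_0>0$, reads
\begin{equation}\label{eq:rie}
\begin{gathered}
g^t=\frac{y-\CA(\widehat S^t)+\tau_tg^{t-1}}{\Delta+\tau_t},\qquad v_t=\frac1{4\|g^t\|_\circ^2},\\
\widehat S^{t+1}=f_{v_t}\Big(\widehat S^t+\frac{2v_t}d\CA^*(g^t)\Big),\qquad \tau_{t+1}=2\mathsf e(v_t).
\end{gathered}
\end{equation}

\begin{corollary}\label{cor:rie}
Fix the horizon, and let $n/d^2$, $\|S^\star\|_\circ$, and $\|\widehat S^0\|_\circ$ be bounded. Suppose that $v_t$, $1/v_t$, and $1/(\Delta+\tau_t)$ are bounded in probability in the Gaussian run of \eqref{eq:rie}. Then $\Phi(\CX_\ro)-\Phi(\CX_\G)\to0$ in probability for every sequence of invariant observables.
\end{corollary}

The hypothesis concerns only the Gaussian ensemble. It holds whenever that run follows a state evolution with positive finite variances, as described in \cite[Appendix~D.9]{MTMKZ}.

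\section{Proof Roadmap and Proof of the Main Theorems}\label{sec:roadmap}

\subsection{Normalized Form of the Recursion}
Put $a_i=x_ix_i^\top-I$ and $\tilde a_i=\sqrt d\,\widetilde Z_i$. Both are centered with covariance $2\,\mathrm{id}$ on $\Sym$. Write $A=(a_i)$ and $\widetilde A=(\tilde a_i)$, and let $X$ be the matrix with rows $x_i$. For an array $B=(b_i)\in\Sym^n$, whose entries we call rows, define
\[
F_Bs=\frac1d(\ip{b_i}s)_{i\le n},\qquad F_B^\top u=\frac1d\sum_iu_ib_i .
\]
Divide the matrix blocks of $\CX$ by $\sqrt d$ and the vector blocks by $d$, keeping the names of the maps. Then $\|\cdot\|_\circ$ becomes $\|\cdot\|$, the noise block becomes $\varepsilon=\epsilon/d$, and \eqref{eq:fom} becomes
\begin{equation}\label{eq:unit}
s^t=\eta_t(\text{past}),\qquad z^t=F_Bs^t,\qquad u^t=\phi_t(\text{past}),\qquad h^t=F_B^\top u^t .
\end{equation}
We denote its trajectory by $\CX(B)$.

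For $Y\ge0$, write $Y\lp b$ if for each $D\ge1$ there is $C=C(D,C_0)$ with $\|Y\|_{L^{D\log d}}\le\varrho^Cb$. This relation is preserved by products, by sums of $O(T)$ terms, and by maxima over $i\le n$. By Markov's inequality, it implies $\P(Y>\varrho^Cb)\le d^{-D}$ for a suitable $C$. Splitting on this event gives
\begin{equation}\label{eq:rule}
\E[YW]\le\varrho^C(\E W+d^{-10})\qquad\text{whenever } Y\lp1\text{ and }0\le W\lp d^{10}.
\end{equation}
Call $B$ \emph{tame} if $(L+\|F_B\|_\op)^T\lp1$. A sum of two tame arrays is tame. So is the array obtained by applying one linear contraction to all rows of a tame array.

\begin{lemma}\label{lem:norm}
With probability at least $1-Ce^{-cd}$, we have $\|F_A\|_\op+\|F_{\widetilde A}\|_\op+d^{-1}\|X\|_\op\le C$. The arrays $A$ and $\widetilde A$ are tame.
\end{lemma}
\begin{proof}
The claims for Gaussian matrices are standard. For $A$ we use \cite[Theorem~1 and Remark~2]{ALPT}, as in \cite{NLS}. That result concerns $O(p)$ independent isotropic vectors in $\R^p$ with uniformly subexponential marginals, whose norms are all at most $C\sqrt p$ with probability $1-e^{-\sqrt p}$. It bounds the operator norm of their matrix by $C'\sqrt p$ with probability $1-2e^{-c\sqrt p}$. It applies to $a_i/\sqrt2$ with $p=d(d+1)/2$, since the marginals are Gaussian quadratic forms and $\|a_i\|\le\|x_i\|^2+\sqrt d$.

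Off this event, use $\|F_A\|_\op\le d^{-1}(\sum_i\|a_i\|^2)^{1/2}$, whose $L^q$ norm is at most $Cd$ for $q\le2d$. By Cauchy--Schwarz, $\|F_A\|_\op$ has $L^q$ norm at most $C$ for $q\le\sqrt d$. This suffices because $T\le\log d$; the finitely many small $d$ are absorbed in the constants.
\end{proof}

We may assume that the maps and the test functions are smooth. Indeed, convolution with a mollifier of small support preserves Assumption~\ref{ass:lip} with $2L$ in place of $L$, and by the next lemma it changes the trajectory arbitrarily little. No bound will depend on the mollifier. In Theorem~\ref{thm:nonlinear}(i) we keep the original $V$, and use only
\begin{equation}\label{eq:means}
\dim V\le2T+2,\qquad \|\qq\E s^t_\ro\|+\|\qq\E h_\ro^t\|\le1/d .
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
Let $\Lambda=C(1+\|\varepsilon\|)(L+\|F_B\|_\op)^{CT}$ with $C$ large, so that $\Lambda\lp1$ for tame $B$.
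\begin{enumerate}[label=(\roman*)]
\item We have $\|\CX(B)\|\le\Lambda$. If an array $\CY$ has noise block $\varepsilon$ and satisfies \eqref{eq:unit}, all up to additive errors whose norms sum to $e$, then $\|\CY-\CX(B)\|\le\Lambda e$.
\item Let $y$ be a block of $\CX(B)$. Let $J_r$ and $J_r'$ be its derivatives with respect to additive perturbations of $z^r$ and $h^r$. Their operator norms are at most $\Lambda$. The derivative of $y$ with respect to $b_i$ in the direction $N$ is
\begin{equation}\label{eq:chain}
\frac1d\sum_r\big(\ip N{s^r}\,J_re_i+u_i^r\,J_r'N\big).
\end{equation}
For $y=u^t$, we have $J_r=0$ if $r>t$, and $\|J_r\|_\op\le(1+L+\|F_B\|_\op)^{4(t-r)+1}$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Sigma_j$ be the sum of the distances between the first $j$ blocks of $\CY$ and $\CX(B)$. Let $\mathrm{err}_j$ be the norm of the error in block $j$. Then
\[
\Sigma_j\le(1+L+\|F_B\|_\op)\Sigma_{j-1}+\mathrm{err}_j .
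\]
Iterating gives the bound on $\CY$ and the bounds on $J_r,J_r'$. The choice $\CY=0$ bounds $\|\CX(B)\|$. Formula \eqref{eq:chain} is the chain rule.
\end{proof}

\subsection{Proof Roadmap}

\paragraph{Concentration.}
Observables fluctuate at scale $1/d$, and the fluctuations of the iterates are delocalized. Write $\CX^{(i)}$ for the trajectory with row $i$ set to zero.

\begin{proposition}\label{prop:conc}
Let $b_i=\mathsf ma_i+\mathsf m'\tilde a_i$, where $\mathsf m,\mathsf m'$ are deterministic self-adjoint contractions of $\Sym$, and let $\CX=\CX(B)$. Let $\nabla\CX$ be its derivative with respect to the standard Gaussian variables $(X,\widetilde A/\sqrt2,\epsilon)$.
\begin{enumerate}[label=(\roman*)]
\item $\|\CX-\CX^{(i)}\|+\|z^t\|_\infty+\|u^t\|_\infty+\|\nabla\CX\|_\op\lp1/d$.
\item Every observable satisfies $|\Phi(\CX)-\E\Phi(\CX)|\lp1/d$. For every matrix block $y$ and orthogonal projection $\qq$ of $\Sym$, we have $\|\qq(y-\E y)\|_\op\lp d^{-1/2}$.
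\item If $b_i=\cos\theta\,a_i+\sin\theta\,\tilde a_i$, then for every orthogonal projection $Q$ of $\R^d$,
\[
\|Q\,\E h^t\|_\op\le\sum_{r\le t}L^{C(t-r+1)}\E\|Qs^r\|_\op+\varrho^Cd^{-1/2}.
\]
\end{enumerate}
\end{proposition}

\paragraph{Comparison for delocalized iterates.}
This is the main estimate. It replaces one part of the design by a Gaussian while another part $B^\circ$ is frozen.

\begin{proposition}\label{prop:comp}
Let $P$ be an orthogonal projection of $\R^d$, let $Q=I-P$, and let $\lambda\in[0,1]$. Let $\qq$ be an orthogonal projection of $\Sym$ with $\qq(PMP)=0$ for all $M$. Let $B^\circ$ be tame, and suppose that $(Qx_i)_i$, $\widetilde A$, and $(\epsilon,B^\circ,(Px_i)_i)$ are independent. Let $\CX_0$ and $\CX_1$ be the trajectories with rows $b_i^\circ+\lambda\qq a_i$ and $b_i^\circ+\lambda\qq\tilde a_i$. For $\kappa\ge1$, let $\CK$ be the set of arrays satisfying
\begin{equation}\label{eq:deloc}
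\|Q\,\qq s^t\|_\op\le\kappa d^{-1/2},\qquad\|u^t\|_\infty\le\kappa/d,\qquad 0\le t\le T.
\end{equation}
Then, for every $1$-Lipschitz function $\Phi$, which may also depend on $B^\circ$,
\[
|\E[\Phi(\CX_0)-\Phi(\CX_1)]|\le\varrho^C\big(\kappa d^{-1/2}+\E\dist(\CX_0,\CK)\big).
\]
\end{proposition}

\paragraph{Decoupling.}
The part of the design that acts on the means can be made independent of the rest.

\begin{proposition}\label{prop:dec}
Let $V$ satisfy \eqref{eq:means}. Define $\hat a_i\in V$ by rounding the coordinates of $\pp a_i$, in an orthonormal basis of $V$, to $d^{-1}\mathbb Z$. There is a copy $(x_i')$ of $(x_i)$, independent of $(\epsilon,(\hat a_i))$, such that the rows $b_i'=\hat a_i+\qq(x_i'x_i'^\top-I)$ satisfy
\[
\E\|\CX(A)-\CX(B')\|\le\varrho^Cd^{-1/2}.
\]
\end{proposition}

Rounding changes the operator $F$ by at most $d^{-2}\sqrt{n\dim V}\le C\sqrt T/d$ in norm. In particular, $(\hat a_i)$ is tame.

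\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
By Proposition~\ref{prop:conc}(ii), it suffices to compare expectations. Since $\|\CX\|\lp1$, we may compose $\Phi$ with the projection onto a ball of radius $\varrho^C$, at a cost of at most $\varrho^C/d$. It is therefore enough to treat $1$-Lipschitz $\Phi$.

In both parts, Proposition~\ref{prop:conc} shows that $\CX(A)\in\CK$ with probability at least $1-d^{-10}$. In part (i) we take $\kappa=\varrho^C$ and $Q=I$, and use \eqref{eq:means}. In part (ii) we take $\kappa=K+\varrho^C$, and use $Q\,\qq s=Qs$. Since $0\in\CK$, Cauchy--Schwarz gives $\E\dist(\CX(A),\CK)\le\varrho^C/d$.

Part (ii) is now Proposition~\ref{prop:comp} with $b_i^\circ=Pa_iP$ and $\lambda=1$.

For part (i), Proposition~\ref{prop:dec} lets us replace $A$ by $B'$, and it gives $\E\dist(\CX(B'),\CK)\le\varrho^Cd^{-1/2}$. Apply Proposition~\ref{prop:comp} to the vectors $x_i'$, with $P=0$, $\lambda=1$, and $b_i^\circ=\hat a_i$. The rows become $\hat a_i+\qq\tilde a_i$. By Lemma~\ref{lem:stab}, undoing the rounding costs at most $\varrho^C/d$.
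\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
The spectral theorem gives $\|\sigma_t(R)v\|\le L(\|v\|+\|Rv\|)$, and hence $\|Q\sigma_t(R)\|_\op\le L(1+\|QR\|_\op)$. Put $k_t=\E\|QS^t_\ro\|_\op$. Proposition~\ref{prop:conc}(ii)--(iii) gives
\[
k_t\le\varrho^C+\sum_{r<t}L^{C(t-r)}k_r .
\]
By induction, $k_t\le(2L^C)^t\varrho^C$, which is at most a fixed power of $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $V$ as in Theorem~\ref{thm:nonlinear}(i), with orthonormal basis $E_1,\dots,E_k$. By that theorem and concentration, it suffices to compare $\E\Phi(\CX_V)$ with $\E\Phi(\CX_\G)$.

Let $Y$ be the $n\times(k+1)$ matrix with rows $(\epsilon_i,\ip{a_i}{E_1}/\sqrt2,\dots,\ip{a_i}{E_k}/\sqrt2)$. Let $\widetilde Y$ be an independent standard Gaussian matrix of the same size. The rows of $Y$ are independent and isotropic, and their entries have bounded fourth moments. Hence
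\[
\E\big\|(Y^\top Y)^{1/2}-\sqrt n\,I\big\|^2\le n^{-1}\E\|Y^\top Y-nI\|^2\le C(k+1)^2,
\]
and the same holds for $\widetilde Y$. If $n>k$, the polar decompositions give $O\in O(n)$, a measurable function of $(Y,\widetilde Y)$, with $\E\|OY-\widetilde Y\|^2\le C(k+1)^2$. If $n\le k$, the same bound holds with $O=I$.

The noise and design of the ensemble $V$ are encoded by the pair $(Y,\qq\widetilde A)$. By Assumption~\ref{ass:lin}, passing to $(OY,O\qq\widetilde A)$ leaves $\Phi$ unchanged. By Lemma~\ref{lem:stab}, passing further to $(\widetilde Y,O\qq\widetilde A)$ changes its expectation by at most $\varrho^C/d$. The Gaussian array $\qq\widetilde A$ is rotationally invariant and independent of $(Y,\widetilde Y)$. The last pair therefore has the law of the Gaussian experiment.
\end{proof}

\section{Leave-One-Out Estimates and Concentration}\label{sec:conc}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
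(i) The trajectory $\CX^{(i)}$ is independent of $(x_i,\tilde a_i)$, and $\|\CX^{(i)}\|\lp1$. Gaussian hypercontractivity gives
\[
|\ip{b_i}{s^{t,(i)}}|\lp1,\qquad\|(\mathsf ms^{t,(i)})x_i\|\lp1 .
\]
Since $z_i^{t,(i)}=0$, iterating \eqref{eq:row} gives $|u_i^{t,(i)}|\lp1/d$. Also $\|b_i\|\lp d$. Thus $\CX^{(i)}$ solves the recursion for $B$ with total error $\lp1/d$, and Lemma~\ref{lem:stab} gives $\|\CX-\CX^{(i)}\|\lp1/d$. The two displayed bounds then also hold with $s^t$ in place of $s^{t,(i)}$. The first one bounds $\|z^t\|_\infty$, and \eqref{eq:row} then bounds $\|u^t\|_\infty$.

A variation $\dot X$ of $X$ induces a variation $\dot F$ of $F_B$ with
\[
\|\dot Fs^t\|\le\frac2d\max_i\|(\mathsf ms^t)x_i\|\,\|\dot X\|,\qquad
\|\dot F^\top u^t\|\le\frac2d\|u^t\|_\infty\|X\|_\op\|\dot X\| .
\]
Both coefficients are $\lp1/d$. A unit variation of $\widetilde A/\sqrt2$ or of $\epsilon$ changes $F_B$ or $\varepsilon$ by at most $2/d$. Lemma~\ref{lem:stab} now gives $\|\nabla\CX\|_\op\lp1/d$.

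(ii) We use Pisier's inequality \cite[Theorem~2.2]{Pis}. For a smooth map $f$ into a finite-dimensional normed space, independent standard Gaussian vectors $G,G'$, and $q\ge1$, it states that
\[
\E\|f(G)-\E f(G)\|^q\le(\pi/2)^q\,\E\|\nabla f(G)G'\|^q .
\]
With $f=\Phi(\CX)$ and $q=D\log d$, this gives the first claim. For the second, take $f=\qq y$ with the operator norm. Given $G$, the matrix $\nabla f(G)G'$ is Gaussian with covariance at most $\|\nabla\CX\|_\op^2\,\mathrm{id}$. A net argument bounds the conditional $L^q$ norm of its operator norm by $C(\sqrt d+\sqrt q)\|\nabla\CX\|_\op$.

(iii) By \eqref{eq:chain}, the gradient of $u_i^t$ with respect to $b_i$ is
\begin{equation}\label{eq:Ni}
N_i=\frac1d\sum_{r\le t}\big((J_r)_{ii}\,s^r+u_i^r\,J_r'^\top e_i\big).
\end{equation}
Gaussian integration by parts gives $\E[u_i^ta_i]=2\cos\theta\,\E[N_ix_ix_i^\top]$ and $\E[u_i^t\tilde a_i]=2\sin\theta\,\E N_i$. Therefore
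\[
\E h^t=\frac2d\sum_i\E\big[N_i(\cos^2\theta\,x_ix_i^\top+\sin^2\theta\,I)\big].
\]
Multiply on the left by $Q$ and fix $r$. Inside the expectation, the two terms of \eqref{eq:Ni} contribute matrices of operator norm at most
\[
\frac2{d^2}\|J_r\|_\op(\|X\|_\op^2+n)\|Qs^r\|_\op
\quad\text{and}\quad
\frac{2\Lambda}{d^2}\|u^r\|\Big(\|X\|_\op\max_i\|x_i\|+\sqrt n\Big).
\]
The second is $\lp d^{-1/2}$. On the event of Lemma~\ref{lem:norm}, the first is at most $L^{C(t-r+1)}\|Qs^r\|_\op$. The complement of that event contributes at most $\varrho^Ce^{-cd}$.
\end{proof}

\section{Comparison for Delocalized Iterates}\label{sec:comp}

We prove Proposition~\ref{prop:comp}. Let $\CW$ be the range of $\qq$, with orthonormal basis $(E_\beta)$. Write $\qq\tilde a_i=\sqrt2\,\Gamma_i$, so that $\Gamma=(\Gamma_i)$ is standard Gaussian in $\R^n\otimes\CW$. We interpolate through the rows
\[
b_i^\theta=b_i^\circ+\lambda\big(\cos\theta\,\qq a_i+\sqrt2\sin\theta\,\Gamma_i\big),\qquad0\le\theta\le\pi/2 .
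\]

\subsection{The Interpolation Identity}
Define bilinear forms on $\Sym$ by
\[
\DD_i(M,N)=\Tr\big(a_i\,(\qq N)\,Q\,(\qq M)\,(I+P)\big).
\]
Write $\nabla_i$ for the gradient in row $i$, and $\partial_{i\beta}=\ip{E_\beta}{\nabla_i}$.

\begin{lemma}\label{lem:interp}
If $f$ is $C^2$ with polynomially bounded derivatives, then
\begin{align}
\frac{\mathrm d}{\mathrm d\theta}\E f(B^\theta)
&=-2\lambda^2\sin\theta\cos\theta\sum_{i,\beta}\E\,\DD_i(\partial_{i\beta}\nabla_if,E_\beta)\label{eq:hess}\\
&=-\sqrt2\,\lambda\cos\theta\sum_i\E\,\DD_i(\nabla_if,\Gamma_i).\label{eq:grad}
\end{align}
\end{lemma}
\begin{proof}
For $M\in\CW$ we have $PMP=0$, so the symmetric part of $QM(I+P)$ is $M$. The vector field $\mathsf v(x)=QM(I+P)x$ thus satisfies $x\cdot\mathsf v-\operatorname{div}\mathsf v=\ip{xx^\top-I}M$. It takes values in the range of $Q$, so we may integrate by parts in $Qx_i$ with $B^\circ$ fixed. For a smooth function $\psi$ of $B^\theta$, this gives
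\[
\E[\ip{a_i}M\psi]=2\lambda\cos\theta\,\E\big[x_i^\top(\qq\nabla_i\psi)\mathsf v(x_i)\big]
=2\lambda\cos\theta\,\E\big[\ip M{\nabla_i\psi}+\DD_i(M,\nabla_i\psi)\big].
\]
We also have $\E[\ip{\Gamma_i}M\psi]=\sqrt2\lambda\sin\theta\,\E\ip M{\nabla_i\psi}$. The derivative to be computed equals
\[
\lambda\sum_{i,\beta}\E\big[\ip{-\sin\theta\,a_i+\sqrt2\cos\theta\,\Gamma_i}{E_\beta}\,\partial_{i\beta}f\big].
\]
Apply both identities with $M=E_\beta$ and $\psi=\partial_{i\beta}f$. The Laplacian terms cancel, and symmetry of the Hessian gives \eqref{eq:hess}. Integration by parts in $\Gamma_i$ turns \eqref{eq:grad} into \eqref{eq:hess}.
\end{proof}

The required bounds on $\DD_i$ are deterministic. They therefore apply to arguments that depend on the design.

\begin{lemma}\label{lem:forms}
Let $\nu=4\|F_A\|_\op$. For all $M,N\in\Sym$ and $v\in\R^n$,
\begin{align}
\textstyle\sum_i\DD_i(M,N)^2&\le\nu^2d^2\,\|(\qq N)Q(\qq M)\|^2,\label{eq:Da}\\
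\textstyle\sum_i\|\DD_i(M,\cdot)\|^2+\sum_i\|\DD_i(\cdot,M)\|^2&\le\nu^2d^3\|M\|^2,\label{eq:Db}\\
\textstyle\big\|\sum_iv_i\DD_i\big\|_\HS^2&\le\nu^2d^3\|v\|^2.\label{eq:Dc}
\end{align}
\end{lemma}
\begin{proof}
The vector $(\DD_i(M,N))_i$ is $d\,F_A$ applied to the symmetric part of $(\qq N)Q(\qq M)(I+P)$. This gives \eqref{eq:Da}, even with $\nu/2$ in place of $\nu$. The squares of the elements of an orthonormal basis of $\Sym$ sum to $\frac{d+1}2I$. Hence $\sum_\beta\|E_\beta R\|^2$ and $\sum_\beta\|RE_\beta\|^2$ are at most $d\|R\|^2$ for every matrix $R$. Summing the first bound over the basis gives \eqref{eq:Db}. Finally, $R=\sum_iv_ia_i$ has norm at most $d\|F_A\|_\op\|v\|$, and the left side of \eqref{eq:Dc} is at most $\sum_\beta\|(I+P)RE_\beta Q\|^2\le4d\|R\|^2$.
\end{proof}

\subsection{Adaptive Conditioning}

\begin{lemma}\label{lem:adapt}
Let $\Gamma$ be standard Gaussian in a Euclidean space. Let $\Pi_1,\dots,\Pi_{k_*}$ be random, mutually orthogonal projections with sum $\Pi$. Assume that $\Pi_k$ is measurable with respect to $\CF_{k-1}=\sigma(\Pi_1\Gamma,\dots,\Pi_{k-1}\Gamma)$. Then $\E[\Gamma\mid\CF_{k_*}]=\Pi\Gamma$.

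Let $y(\Gamma)$ be smooth with polynomially bounded derivative, and suppose that $\partial_Ey=0$ whenever $\Pi E=0$. For a deterministic vector-valued bilinear map $\mathsf T$, put $\operatorname{div}\mathsf T=\sum_E\mathsf T(\partial_Ey,E)$, where $E$ runs over an orthonormal basis. Then
\[
\|\mathsf T(y,\Pi\Gamma)-\operatorname{div}\mathsf T\|_{L^2}
\le\sum_k\Big(\E\big[\|\mathsf T(y,\Pi_k\cdot)\|_\HS^2+\|\nabla y\|_\op^2\,\|\mathsf T(\cdot,\Pi_k\cdot)\|_\HS^2\big]\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
By induction on $k$, conditionally on $\CF_{k-1}$ the projections $\Pi_1,\dots,\Pi_k$ are fixed, and $\Gamma-\sum_{j<k}\Pi_j\Gamma$ is standard Gaussian on the remaining subspace. This proves the first claim.

The sum defining $\operatorname{div}\mathsf T$ does not depend on the basis. Choose one adapted to the $\Pi_k$. The vectors in $\ker\Pi$ contribute nothing, so
\[
\mathsf T(y,\Pi\Gamma)-\operatorname{div}\mathsf T=\sum_k\Big(\mathsf T(y,\Pi_k\Gamma)-\sum_{E\in\operatorname{ran}\Pi_k}\mathsf T(\partial_Ey,E)\Big).
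\]
For a standard Gaussian vector $G$ and a vector field $\mathsf v$, two integrations by parts give
\[
\E(G\cdot\mathsf v-\operatorname{div}\mathsf v)^2=\E\|\mathsf v\|^2+\E\Tr\big((\nabla\mathsf v)^2\big)\le\E\|\mathsf v\|^2+\E\|\nabla\mathsf v\|_\HS^2 .
\]
Apply this to each coordinate of the $k$th summand, with $G=\Pi_k\Gamma$, conditionally on $\CF_{k-1}$ and on the rest of $\Gamma$. The derivative term is the squared Hilbert--Schmidt norm of $(E',E)\mapsto\mathsf T(\nabla y\,\Pi_kE',\Pi_kE)$. It is at most $\|\nabla y\|_\op^2\|\mathsf T(\cdot,\Pi_k\cdot)\|_\HS^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:comp}}
In Steps 1--4 we assume that all values of the maps satisfy \eqref{eq:deloc}. These constraints are convex, so mollification preserves them. Let $f(B)=\Phi(\CX(B))$.

\paragraph{Step 1: the gradient.}
Let $\bar z^t$ and $\bar h^t$ be the gradients of $\Phi(\CX)$ with respect to additive perturbations of $z^t$ and $h^t$. Their norms are at most $\Lambda$, and by \eqref{eq:chain},
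\begin{equation}\label{eq:lowrank}
\nabla_if=\frac1d\sum_t\big(\bar z_i^t\,s^t+u_i^t\,\bar h^t\big).
\end{equation}
For $E=(E^{(i)})\in\R^n\otimes\CW$, define $\mathsf U(M,E)\in\R^n$ and $\mathsf W(v,E)\in\Sym$ by
\[
\ip v{\mathsf U(M,E)}=\ip M{\mathsf W(v,E)}=\frac1d\sum_iv_i\DD_i(M,E^{(i)}).
\]
Then
\begin{equation}\label{eq:UW}
\sum_i\DD_i(\nabla_if,\Gamma_i)=\sum_t\big(\ip{\bar z^t}{\mathsf U(s^t,\Gamma)}+\ip{\bar h^t}{\mathsf W(u^t,\Gamma)}\big).
\end{equation}

\paragraph{Step 2: revealing the design.}
Condition on $(X,\epsilon,B^\circ)$ and write $F=F_{B^\theta}$. The trajectory is computed from the products $Fs^t$ and $F^\top u^t$. The gradients $\bar z^t,\bar h^t$ are then computed by the chain rule, from the last block to the first. This backward pass uses the Jacobians of $\Phi,\eta_t,\phi_t$, which are functions of the trajectory, and the products $F\bar h^t$ and $F^\top\bar z^t$. In total there are $k_*=4(T+1)$ queries to $F$ or $F^\top$, each determined by the earlier answers.

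At a given stage, let $\mathcal M\subset\CW$ be spanned by the images under $\qq$ of the matrices queried so far. Let $\mathcal N\subset\R^n$ be spanned by the vectors queried so far. The answers are determined by the projection of $\Gamma$ onto $\R^n\otimes\mathcal M+\mathcal N\otimes\CW$, whose orthogonal complement is $\mathcal N^\perp\otimes\mathcal M^\perp$. Let $\Pi_k$ project onto the orthogonal increment of this space at query $k$. Its range lies either in $\R^n\otimes N$ for a unit matrix $N\in\CW$ (type I), or in $v\otimes\CW$ for a unit vector $v$ (type II).

These projections satisfy the hypotheses of Lemma~\ref{lem:adapt}. By \eqref{eq:chain}, so do $y=s^t$ and $y=u^t$. The variables $s^t,u^t,\bar z^t,\bar h^t$ are $\CF_{k_*}$-measurable. We may therefore replace $\Gamma$ by $\Pi\Gamma$ in the expectation of \eqref{eq:UW}. It remains to show that
\begin{equation}\label{eq:goal}
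\|\mathsf U(s^t,\Pi\Gamma)\|_{L^2}+\|\mathsf W(u^t,\Pi\Gamma)\|_{L^2}\le\varrho^C\kappa d^{-1/2}.
\end{equation}

\paragraph{Step 3: the Hilbert--Schmidt terms.}
Use the orthonormal basis $(e_i\otimes N)_i$ in type I and $(v\otimes E_\beta)_\beta$ in type II. The squared Hilbert--Schmidt norms in Lemma~\ref{lem:adapt} are then at most the following quantities:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
&\text{type I}&\text{type II}&\text{bound}\\\hline
\mathsf U(s^t,\Pi_k\cdot)&d^{-2}\sum_i\DD_i(s^t,N)^2&d^{-2}\sum_iv_i^2\|\DD_i(s^t,\cdot)\|^2&\nu^2\kappa^2/d\\
\mathsf W(u^t,\Pi_k\cdot)&d^{-2}\sum_i(u_i^t)^2\|\DD_i(\cdot,N)\|^2&d^{-2}\|\sum_iu_i^tv_i\DD_i\|_\HS^2&\nu^2\kappa^2/d\\
\mathsf U(\cdot,\Pi_k\cdot),\ \mathsf W(\cdot,\Pi_k\cdot)&d^{-2}\sum_i\|\DD_i(\cdot,N)\|^2&d^{-2}\sum_iv_i^2\|\DD_i\|_\HS^2&\nu^2d
\end{array}
\]
The first row follows from \eqref{eq:deloc} and \eqref{eq:Da}, which also give $\|\DD_i(s^t,\cdot)\|\le\nu\kappa\sqrt d$ for each $i$. The other rows follow from \eqref{eq:Db} in type I and \eqref{eq:Dc} in type II. No delocalization of $N$ or $v$ is needed. By \eqref{eq:chain}, the derivatives of $s^t$ and $u^t$ with respect to $\Gamma$ have operator norm $\lp1/d$. After averaging over $(X,\epsilon,B^\circ)$, the error in Lemma~\ref{lem:adapt} is thus at most $\varrho^C\kappa d^{-1/2}$.

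\paragraph{Step 4: the divergence terms.}
Test $\operatorname{div}\mathsf U$ against a unit vector $v$, and insert \eqref{eq:chain} for $y=s^t$. Apart from the factor $\sqrt2\lambda\sin\theta$, each $r$ contributes two terms. By \eqref{eq:Db} and \eqref{eq:Dc}, they satisfy
\begin{align*}
\frac1{d^2}\Big|\sum_iv_i\DD_i(J_re_i,s^r)\Big|&\le\frac\Lambda{d^2}\Big(\sum_i\|\DD_i(\cdot,s^r)\|^2\Big)^{1/2}\le\nu\Lambda^2d^{-1/2},\\
\frac1{d^2}\Big|\sum_{i,\beta}v_iu_i^r\DD_i(J_r'E_\beta,E_\beta)\Big|&\le\frac{\|J_r'\|_\HS}{d^2}\Big\|\sum_iv_iu_i^r\DD_i\Big\|_\HS\le\nu\Lambda\kappa d^{-1/2}.
\end{align*}
Here we used $\|J_r'\|_\HS\le d\Lambda$. Similarly, test $\operatorname{div}\mathsf W$ against a unit matrix $M$, and insert \eqref{eq:chain} for $y=u^t$. By \eqref{eq:Da} and \eqref{eq:Db}, the two terms satisfy
\begin{align*}
\frac1{d^2}\Big|\sum_i(J_r)_{ii}\DD_i(M,s^r)\Big|&\le\frac{\Lambda\sqrt n}{d^2}\,\nu d\,\|Q\,\qq s^r\|_\op\le C\nu\Lambda\kappa d^{-1/2},\\
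\frac1{d^2}\Big|\sum_iu_i^r\DD_i(M,J_r'^\top e_i)\Big|&\le\frac{\Lambda\|u^r\|}{d^2}\Big(\sum_i\|\DD_i(M,\cdot)\|^2\Big)^{1/2}\le\nu\Lambda^2d^{-1/2}.
\end{align*}
This proves \eqref{eq:goal}. Integrating \eqref{eq:grad} over $\theta$ gives
\begin{equation}\label{eq:trunc}
|\E[\Phi(\CX_0)-\Phi(\CX_1)]|\le\varrho^C\kappa d^{-1/2}
\end{equation}
for maps whose values satisfy \eqref{eq:deloc}.

\paragraph{Step 5: general maps.}
Compose $\eta_t$ and $\phi_t$ with the nearest-point projections onto the convex sets in \eqref{eq:deloc}. This preserves Assumption~\ref{ass:lip}. Let $\CX_0^\sharp,\CX_1^\sharp$ be the resulting trajectories, to which \eqref{eq:trunc} applies. The array $\CX_0$ solves the modified recursion with total error at most $CT\dist(\CX_0,\CK)$. By Lemma~\ref{lem:stab} and \eqref{eq:rule},
\[
\E\|\CX_0-\CX_0^\sharp\|\le\varrho^C\delta,\qquad\text{where }\delta=\kappa d^{-1/2}+\E\dist(\CX_0,\CK).
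\]
Now consider $\Xi=\sum_t(\|s^t-\eta_t(\text{past})\|+\|u^t-\phi_t(\text{past})\|)$, formed with the original maps. It is a $CTL$-Lipschitz function of the array and vanishes at $\CX_0$. Hence $\E\Xi(\CX_0^\sharp)\le\varrho^C\delta$, and \eqref{eq:trunc} gives $\E\Xi(\CX_1^\sharp)\le\varrho^C\delta$. But $\Xi(\CX_1^\sharp)$ is the total error of $\CX_1^\sharp$ in the original recursion. Therefore $\E\|\CX_1-\CX_1^\sharp\|\le\varrho^C\delta$, and the proposition follows from \eqref{eq:trunc}.\qed

\section{Decoupling the Mean Directions}\label{sec:dec}

We prove Proposition~\ref{prop:dec}. Unadorned blocks belong to $\CX(A)$.

\paragraph{Step 1: the coupling.}
Let $\gamma$ be the standard Gaussian measure on $\R^d$. Talagrand's inequality \cite{Tal} states that $W_2^2(\pi,\gamma)\le2\operatorname{KL}(\pi\,\|\,\gamma)$ for every probability measure $\pi$. The law of $x_i$ given $\hat a_i=a$ has relative entropy $-\log\P(\hat a_i=a)$. Couple each of these conditional laws optimally to $\gamma$. This gives $x_i'\sim\gamma$, independent of $\hat a_i$, such that $\E\|x_i-x_i'\|^2$ is at most twice the entropy of $\hat a_i$. Do this independently over $i$ and independently of $\epsilon$.

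Each coordinate of $d\,\hat a_i$ is an integer variable with second moment $O(d^2)$. The entropy of $\hat a_i$ is therefore at most $CT\log d$. Put $a_i'=x_i'x_i'^\top-I$ and $\delta_i=a_i-a_i'$. Since $\|\delta_i\|\le\|x_i-x_i'\|(\|x_i\|+\|x_i'\|)$, \eqref{eq:rule} gives
\begin{equation}\label{eq:delta}
\E\|\delta_i\|^2\le\varrho^Cd .
\end{equation}
Up to the negligible rounding error, the rows of $A-B'$ are $\qq\delta_i$. We estimate the errors they cause in the two products.

\paragraph{Step 2: the forward product.}
By Proposition~\ref{prop:conc} and \eqref{eq:means}, we have $\|s^t-s^{t,(i)}\|\lp1/d$, and $|\ip M{\qq s^{t,(i)}}|\lp\|M\|/d$ for every deterministic $M$. The matrix $s^{t,(i)}$ is independent of $\delta_i$. Hence \eqref{eq:rule} and \eqref{eq:delta} give $\E\ip{\delta_i}{\qq s^t}^2\le\varrho^C/d$. Summing over $i$,
\begin{equation}\label{eq:fwd}
\E\|(F_A-F_{B'})s^t\|^2\le\varrho^C/d .
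\end{equation}

\paragraph{Step 3: the backward product.}
We show that $Y=d^{-1}\sum_iu_i^t\delta_i$ is nearly deterministic. Tensorize its variance over $\epsilon$ and the pairs $(x_j,x_j')$. The sum over $i\ne j$ depends on the $j$th pair only through $x_j$, and does so smoothly. The Gaussian Poincar\'e inequality bounds the contribution of that pair by
\[
\frac2{d^2}\E\|u_j^t\delta_j\|^2+\frac2{d^2}\E\Big\|\sum_{i\ne j}\delta_i\otimes\nabla_{x_j}u_i^t\Big\|^2 .
\]
Add and subtract the term $i=j$, whose norm is at most $\|\delta_j\|\|\nabla u^t\|_\op$. Apply the Poincar\'e inequality to $\epsilon$ as well. Summing the contributions, and using $\|\sum_i\delta_i\otimes\nabla u_i^t\|^2\le\|\nabla u^t\|_\op^2\sum_i\|\delta_i\|^2$, we obtain
\begin{equation}\label{eq:bwd}
\E\|Y-\E Y\|^2\le\frac C{d^2}\,\E\Big[\big(\|u^t\|_\infty^2+\|\nabla u^t\|_\op^2\big)\sum_i\|\delta_i\|^2\Big]\le\varrho^C/d .
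\end{equation}

Put $w^t=\qq\E Y$, so that $\|w^t\|\le\varrho^C$. Let $\CX_*$ solve the recursion with rows $B'$ and with the deterministic shift $w^t$ added to each $h^t$. By \eqref{eq:fwd}, \eqref{eq:bwd}, and Lemma~\ref{lem:stab},
\begin{equation}\label{eq:star}
\E\|\CX(A)-\CX_*\|^2\le\varrho^C/d,\qquad\|\CX_*-\CX(B')\|\le\Lambda\sum_t\|w^t\| .
\end{equation}

\paragraph{Step 4: the shifts are small.}
We have $w^t=\qq\E h^t-\qq\E F_{A'}^\top u^t$. By \eqref{eq:means} and \eqref{eq:star}, it suffices to bound $\E\ip M{F_{A'}^\top u_*^t}$ for each deterministic unit matrix $M$. The vectors $x_i'$ are independent of $(\epsilon,(\hat a_i))$, so we may integrate by parts in them. As in \eqref{eq:Ni},
\[
\E\ip M{F_{A'}^\top u_*^t}=\frac2{d^2}\sum_r\sum_i\E\Big[(J_r)_{ii}\,x_i'^\top M(\qq s_*^r)x_i'+u_{*i}^r\,x_i'^\top M(\qq J_r'^\top e_i)x_i'\Big].
\]
For fixed $r$, the second terms contribute at most $2d^{-2}\Lambda\|u_*^r\|\|X'\|_\op\max_i\|x_i'\|\lp d^{-1/2}$. In the first terms, write $x_i'x_i'^\top=I+a_i'$. Their contribution is then at most
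\[
C\Lambda\big(|\ip M{\qq s_*^r}|+\|F_{A'}\|_\op\|\qq s_*^r\|_\op\big).
\]
By \eqref{eq:star}, replacing $s_*^r$ by $s^r$ changes the expectation of this by at most $\varrho^Cd^{-1/2}$. After the replacement it is $\lp d^{-1/2}$, by Proposition~\ref{prop:conc}(ii) and \eqref{eq:means}. Thus $\|w^t\|\le\varrho^Cd^{-1/2}$, and \eqref{eq:star} completes the proof.\qed

\section{Second-Order Comparison for Bounded Spectra}\label{sec:fast}

We prove Theorem~\ref{thm:fast}. Constants may now depend on all its parameters, and $\ell=\log d$. We may assume that $d$ is large. By Proposition~\ref{prop:conc}(ii), only the means need to be compared. We write the interpolation derivative as $d^{-1/2}$ times an observable of a longer method, and apply Proposition~\ref{prop:comp} to that method.

\paragraph{Step 1: a sign symmetry.}
Let $f(B)=\Phi(\CX(B))$. For $1\le k\le4$, the $k$th derivative of a spectral map $\varphi$ is bounded in Frobenius norms by $\|\varphi^{(k)}\|_\infty$ \cite[Lemma~A.1]{NLS}. Hence Lemma~\ref{lem:interp} applies to $f$ and the path $B=\cos\theta\,A+\sin\theta\,\widetilde A$. With $B^\circ=\sin\theta\,\widetilde A$ and $b_i^\flat=b_i-b_i^\circ$, formula \eqref{eq:hess} reads
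\[
\frac{\mathrm d}{\mathrm d\theta}\E f=-2\sin\theta\,\E\Psi,\qquad
\Psi=\sum_{i,\beta}\Tr\big(b_i^\flat E_\beta\,\partial_{i\beta}\nabla_if(B)\big).
\]
The function $f$ is even in $(B,\epsilon)$, by Assumption~\ref{ass:lin} with $O=-I$. So $\Psi$ is odd in $(A,\widetilde A,\epsilon)$. Let $\E'$ denote expectation when $A$ is replaced by an independent copy of $\widetilde A$. Then $\E'\Psi=0$, and it suffices to prove that $|\E\Psi-\E'\Psi|\le\ell^C/d$, uniformly in $\theta$.

\paragraph{Step 2: a longer method.}
By \eqref{eq:lowrank}, $\nabla_if$ is a sum of boundedly many terms $d^{-1}v_iM$. Here $v$ and $M$ are blocks of the method that runs the forward pass and then the backward pass. Differentiate $v$ and $M$ by the chain rule \eqref{eq:chain} for this method, and denote its queries by $v'$ and $M'$. The traces that result can be written with independent Gaussian probes $\xi\in\R^n$ and $\zeta\in\Sym$, each of covariance $d^{-2}\mathrm{id}$. Namely, $\Psi$ is the average over the probes of a sum of boundedly many terms of the forms
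\begin{align*}
&\sum_iv_i\xi_i\Tr\big(b_i^\flat M'(J\xi)\big),&&\sum_iv_iv_i'\Tr\big(b_i^\flat\zeta(J'\zeta)\big),\\
&\sum_i\xi_i(J\xi)_i\Tr\big(b_i^\flat M'M\big),&&\sum_iv_i'(J'\zeta)_i\Tr\big(b_i^\flat\zeta M\big).
\end{align*}
In the first line $J,J'$ are derivatives of $M$, and in the second they are derivatives of $v$. The quantities $J\xi$ and $J'\zeta$ are computed by the linearized recursion, which again uses only products with $F_B$ and $F_B^\top$. Append these computations to the method. Each term then equals $d^{-1/2}\Theta$, where
\[
\Theta=\big\langle d\,(v_i^1v_i^2)_i,\;F_BN-F_{B^\circ}N\big\rangle,\qquad N=\tfrac{\sqrt d}2(M^1M^2+M^2M^1),
\]
for certain blocks $v^1,v^2,M^1,M^2$. Append the query $N$ as well. We record every intermediate quantity as a query, and regard the probes as constants. The result is a recursion of the form \eqref{eq:unit} with a bounded number of steps.

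Its vector steps are linear combinations, with bounded coefficients, of earlier vectors and $\xi$. In the original normalization, its matrix steps are linear combinations of earlier matrices and $S^\star,\widehat S^0,\sqrt d\,\zeta$, symmetrized products, and the maps
\begin{equation}\label{eq:steps}
\nabla^k\sigma_t(R)[M_1,\dots,M_k]\quad(0\le k\le2),\qquad \mu'(R),\qquad\nabla\mu'(R)[M_1].
\end{equation}
Here $\nabla^k$ is the Fr\'echet derivative of the spectral map, and we used that $\nabla\sigma_t(R)$ is self-adjoint. The Frobenius bounds of Step~1 show that $\Theta$ has $L^2$ norm at most $d^C$ under both laws. We may therefore discard events of probability $O(d^{-D})$ for a sufficiently large fixed $D$. In particular, we fix probes with $\|\xi\|_\infty\le\ell/d$ and $\|\zeta\|_\op\le Cd^{-1/2}$.

\paragraph{Step 3: truncation.}
Suppose that all arguments of a matrix step have operator norm at most $\kappa\ge2$ in the original normalization. We claim that its value has operator norm at most $\kappa^C$, and that the step is $\kappa^C$-Lipschitz in Frobenius norm on this set. Only \eqref{eq:steps} needs an argument. Multiply $\sigma_t$ by a smooth cutoff that equals one on $[-\kappa-1,\kappa+1]$ and vanishes outside $[-\kappa-2,\kappa+2]$. Cauchy--Schwarz and Plancherel give $\int(1+|\omega|)^3|\widehat\sigma_t(\omega)|\,\mathrm d\omega\le\kappa^C$. Duhamel's formula gives
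\[
\big\|\nabla^k(e^{i\omega\,\cdot})(R)[M_1,\dots,M_k]\big\|\le|\omega|^k\|M_1\|\prod_{j\ge2}\|M_j\|_\op,
\]
and the same bound holds with operator norms throughout. Fourier inversion, with $k\le3$, proves the claim for $\sigma_t$. The argument for $\mu'$ is the same, with one derivative fewer.

We now truncate the steps in order. Before step $j$, project its matrix arguments onto the operator-norm ball of radius $\ell^{C_j}$. Suppose that $C_1,\dots,C_j$ have been chosen. The first $j$ truncated steps satisfy Assumption~\ref{ass:lip} with $L\le\ell^C$, and their matrix queries have operator norm at most $\ell^C$. Under either law, Proposition~\ref{prop:conc}(ii)--(iii) then bounds the operator norms of all their matrix blocks by a power of $\ell$, with probability $1-O(d^{-D})$. Choose $C_{j+1}$ larger than that power.

With probability $1-O(d^{-D})$, no truncation is active. Together with Proposition~\ref{prop:conc}(i), this also shows that with the same probability the truncated trajectory satisfies \eqref{eq:deloc}, with $Q=I$, $\qq=\mathrm{id}$, and $\kappa=\ell^C$.

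\paragraph{Step 4: comparison.}
In $\Theta$, clip the entries of $v^1,v^2$ at $\ell^C/d$, and project the second argument of the inner product onto a ball of radius $\ell^C$. Set $\Theta=0$ if $\|F_{B^\circ}\|_\op>C$. These changes are inactive with probability $1-O(d^{-D})$. They make $\Theta$ an $\ell^C$-Lipschitz function of the trajectory that depends also on $B^\circ$. Proposition~\ref{prop:comp}, with $P=0$, $\qq=\mathrm{id}$, $\lambda=\cos\theta$, and a fresh Gaussian array, gives $|\E\Theta-\E'\Theta|\le\ell^Cd^{-1/2}$. Hence $|\E\Psi-\E'\Psi|\le\ell^C/d$.\qed

\section{Discussion and Future Directions}\label{sec:disc}

Theorem~\ref{thm:nonlinear} shows that a Lipschitz first-order method detects the rank-one structure only along the means of its iterates. In the linear model even these directions are harmless, because rotating the samples reduces their effect to a Gram matrix.

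Several questions remain. We have not tried to optimize the logarithmic factors. The factor $L^{CT}$ comes from worst-case stability, and horizons beyond $\log d$ would require more information about the dynamics. We do not know whether the rate $d^{-1}$ holds for denoisers that are only Lipschitz. Corollary~\ref{cor:rie} gives no rate, and it transfers the Gaussian asymptotics of GAMP-RIE without deriving them. Finally, the integration by parts, the concentration bounds, and the coupling all use that the inputs $x_i$ are Gaussian.

\appendix
\section{Proof of Corollary \ref{cor:rie}}

Let $I\subset(0,\infty)$ be a compact interval. By additivity of the $R$-transform, $G_v(z)$ solves a cubic equation. Its coefficients are polynomials in $(v,z)$, and its leading coefficient is a nonzero multiple of $v$. A continuous root of such a cubic is uniformly $\frac13$-H\"older on bounded convex subsets of $I\times\{\operatorname{Im}z>0\}$. Moreover, $G_v(z)\to0$ as $|z|\to\infty$, uniformly for $v\in I$. Thus $f_v(x)-x$ is bounded and uniformly continuous on $I\times\R$, and $\mathsf e$ is continuous. On these sets, $f$ and $\mathsf e$ are uniform limits of Lipschitz functions. It follows that $(v,R)\mapsto f_v(R)$ is uniformly continuous for $\|\cdot\|_\circ$, with a modulus independent of $d$.

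Fix $\delta>0$. Choose $M$ such that, in the Gaussian run, all of $v_t$, $1/v_t$, and $1/(\Delta+\tau_t)$ are at most $M/2$ with probability at least $1-\delta$ for large $d$. Modify \eqref{eq:rie} by clipping $v_t$ to $I=[1/M,M]$, and the denominator $\Delta+\tau_t$ from below at $1/M$.

Work on the event where the bounds of Lemma~\ref{lem:norm} hold and $\|\epsilon\|_\circ\le C$; its probability tends to one. There the clipped trajectory stays in a ball whose radius does not depend on $d$, and each step is uniformly continuous on bounded sets, uniformly in $d$. Replace $f$ and $\mathsf e$ by Lipschitz approximations of accuracy $\delta'$, and project each argument block onto a ball of twice that radius. The new method satisfies Assumptions~\ref{ass:lip} and~\ref{ass:lin}, with $L$ independent of $d$. By induction over the steps, its distance from the clipped trajectory tends to zero with $\delta'$, uniformly in $d$. Apply Theorem~\ref{thm:linear}, and let $d\to\infty$ and then $\delta'\to0$. This proves the corollary for the clipped recursion.

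Apply this conclusion to the invariant observables $\|g^t\|_\circ$. It shows that, with probability at least $1-\delta-o(1)$, the clipping is inactive in the rank-one run too. Since $\delta$ was arbitrary, the corollary follows.\qed

\section{Proof of Proposition \ref{prop:sharp}}

In both examples, take one iteration of \eqref{eq:amp} with $n=d^2$, $\widehat S^0=0$, $\gamma_0=1$, and $c_0=1/d$. Then $\widehat S^1=\sigma_0(R)$ with $R=d^{-1}\CA^*(y)$.

For the first example, let $\Delta=0$, $S^\star=\sqrt d\,e_1e_1^\top$, and $\mu(x)=x^3$. Let $R'$ and $Z_i'$ be obtained by deleting the first row and column. In either ensemble, $y$ is independent of the deleted-row sensing matrices. In the rank-one ensemble, $y_i=x_{i1}^2-1$, so $\E y_i^3=8$. Also
\[
\E\Tr(Z_i')^3=d^{-3/2}\big(\E(\chi_{d-1}^2-1)^3-(d-2)\big)=d^{3/2}(1+O(1/d)).
\]
The summands of $R'$ are independent and centered. Therefore
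\[
\frac1d\E\Tr(R')^3=\frac n{d^4}\,\E y_1^3\;\E\Tr(Z_1')^3=8d^{-1/2}+O(d^{-3/2}).
\]
In the Gaussian ensemble this expectation is zero.

Conditionally on $y$, Bernstein's inequality and a net give
\[
\|R'\|_\op\le Cd^{-3/2}\big(\sqrt d\,\|y\|+d\,\|y\|_\infty\big)
\]
with probability at least $1-e^{-d}$, in both ensembles. So there is a constant $M$ with $\P(\|R'\|_\op>M)=O(d^{-D})$ for every $D$. Choose $\sigma_0\in C_c^\infty(\R)$ with $\sigma_0(x)=x$ on $[-M,M]$. The function $\sigma_0^3$ is bounded and has bounded variation, so eigenvalue interlacing gives $|\Tr\sigma_0(R)^3-\Tr\sigma_0(R')^3|\le C$. Hence $\E\Phi=d^{-1}\E\Tr(R')^3+O(1/d)$ in both ensembles. This proves the first claim.

For the second example, let $S^\star=0$, $\Delta=1$, and $\sigma_0(x)=\mu(x)=x$. Then $\Phi_\ro-\Phi_\G=d^{-2}\sum_i\epsilon_i(\Tr Z_i-\Tr\widetilde Z_i)$, whose second moment is $4n/d^4=4/d^2$.\qed

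\begin{thebibliography}{99}\small
\bibitem{ALPT} R.~Adamczak, A.~E.~Litvak, A.~Pajor, and N.~Tomczak-Jaegermann. Sharp bounds on the rate of convergence of the empirical covariance matrix. \emph{C. R. Math.}, 2011. arXiv:1012.0294.
\bibitem{BHX} Z.~Bao, Q.~Han, and X.~Xu. A leave-one-out approach to approximate message passing. \emph{Ann. Appl. Probab.}, 2025.
\bibitem{BLM} M.~Bayati, M.~Lelarge, and A.~Montanari. Universality in polytope phase transitions and message passing algorithms. \emph{Ann. Appl. Probab.}, 2015.
\bibitem{BM} M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory}, 2011.
\bibitem{BMN} R.~Berthier, A.~Montanari, and P.-M.~Nguyen. State evolution for approximate message passing with non-separable functions. \emph{Inf. Inference}, 2020.
\bibitem{Bolt} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.}, 2014.
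\bibitem{CMW} M.~Celentano, A.~Montanari, and Y.~Wu. The estimation error of general first order methods. \emph{COLT}, 2020.
\bibitem{CL} W.-K.~Chen and W.-K.~Lam. Universality of approximate message passing algorithms. \emph{Electron. J. Probab.}, 2021.
\bibitem{DMM} D.~L.~Donoho, A.~Maleki, and A.~Montanari. Message-passing algorithms for compressed sensing. \emph{Proc. Natl. Acad. Sci.}, 2009.
\bibitem{Han} Q.~Han. Entrywise dynamics and universality of general first order methods. arXiv:2406.19061.
\bibitem{LNP} M.~Ledoux, I.~Nourdin, and G.~Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.}, 2015.
\bibitem{LWF} M.~Lovig, T.~Wang, and Z.~Fan. On universality of non-separable approximate message passing algorithms. arXiv:2506.23010.
\bibitem{MTMKZ} A.~Maillard, E.~Troiani, S.~Martin, F.~Krzakala, and L.~Zdeborov\'a. Bayes-optimal learning of an extensive-width neural network from quadratically many samples. arXiv:2408.03733.
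\bibitem{Mik} D.~Mikulincer. A CLT in Stein's distance for generalized Wishart matrices and higher order tensors. arXiv:2002.10846.
\bibitem{NLS} D.~T.~Nguyen, Y.~M.~Lu, and S.~Sen. Quantitative universality of approximate message passing for rank-one quadratic sensing. arXiv:2610.05327.
\bibitem{NP} I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math.\ 1206. Springer, 1986.
\bibitem{Reeves} G.~Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782.
\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.}, 1996.
\bibitem{WHLFM} G.~G.~Wen, H.~Hu, Y.~M.~Lu, Z.~Fan, and T.~Misiakiewicz. When does Gaussian equivalence fail and how to fix it: Non-universal behavior of random features with quadratic scaling. arXiv:2512.03325.
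\bibitem{XMZK} Y.~Xu, A.~Maillard, L.~Zdeborov\'a, and F.~Krzakala. Fundamental limits of matrix sensing: Exact asymptotics, universality, and applications. \emph{COLT}, 2025.
\end{thebibliography}

\end{document}
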